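\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cS}{\mathcal S}
\newcommand{\bE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf 1\{#1\}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\supp}{supp}

\title{The Capacity Threshold of Myopic Adversarial Channels Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{myopic} adversary observes the transmitted codeword through a memoryless channel and then jams it subject to a budget. If the adversary sees nothing, or sees everything, a single-letter condition gives the budget at which the capacity drops to zero. Zhang (2021) extended the second of these conditions to multiple access channels, and noted that the myopic case is open even for one transmitter. We show that no such condition exists in the myopic case. Given a single-user channel with finite alphabets and rational parameters, it is undecidable whether
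\begin{enumerate}
\item deterministic codes achieve at least one bit per channel use, or
\item no code, even with a randomized encoder, reliably conveys more than a constant number of messages,
\end{enumerate}
under the promise that one of the two holds. The threshold budget cannot be approximated by any algorithm. These statements hold for deterministic channel laws with one cost constraint and an arbitrarily small amount of noise in the adversary's observation. Some noise is necessary: when the adversary sees any fixed function of each input symbol, we give a single-letter threshold. The proof is a reduction from the subgroup tests used to refute the Aldous--Lyons conjecture.
\end{abstract}

\section{Introduction}
The first question about a channel controlled by an adversary is whether it supports a positive rate at all. Zhang \cite{Zha21} calls this the zero-th order problem. It has been tractable even for channels whose capacity is out of reach.

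Against an \emph{oblivious} adversary, who knows the code but sees nothing of the transmission, the answer is the symmetrizability condition of Csisz\'ar and Narayan \cite{CN88}. Against an \emph{omniscient} adversary, who sees the whole codeword, it is the generalized Plotkin bound of Wang, Budkuley, Bogdanov and Jaggi \cite{WBBJ19}. Both results have been extended to multiple access channels (MACs) \cite{AC99,PS19,Zha21}. In each case, boundary cases aside, one solves a finite-dimensional optimization problem and compares the result with the adversary's budget.

Between these extremes lies the \emph{myopic} adversary of Sarwate \cite{Sar10}, who sees a noisy copy of the codeword. The concluding section of \cite{Zha21} proposes myopic MACs as a next step. It also points out that the capacity threshold is unknown already for general single-user myopic channels. It is natural to hope for a condition that interpolates between symmetrizability and the Plotkin bound.

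We prove that no general condition of this kind exists, because the problem is undecidable. To our knowledge, this is the first classical, memoryless, single-user model with rational parameters in which positivity of the capacity is shown to be undecidable.

The reason is that noise rewards the encoder for using many codewords. At either extreme, a code of very small rate is as hard to jam as any other. Against a noisy observer, the encoder may need a high rate in order to remain unpredictable. A high-rate code, however, offers the adversary many codewords with which to impersonate the sender. We design channels in which the only way to meet both demands is to organize the code by permutations of its coordinates. Whether suitable permutations exist is undecidable.

\section{Related work}
\subsection{Myopic adversaries}
Sarwate \cite{Sar10} determined the capacity when the encoder and decoder share secret randomness. We allow no shared randomness. Dey, Jaggi and Langberg \cite{DJL19} showed that a sufficiently noisy observation is of no use to the adversary on binary channels, and \cite{ZVJS22} treats quadratic constraints. The closest work on our question is that of Budkuley, Dey, Jaggi, Langberg, Sarwate and Wang \cite{BDJ20}. They adapt symmetrizability to myopic channels and obtain conditions for zero and for positive capacity that do not meet in general.

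\subsection{Undecidability in information theory}
Capacity is uncomputable for channels with memory \cite{EP18}, and solvability of network coding problems is undecidable \cite{Li23}. Recent work proves uncomputability of the capacity of several memoryless networks; see \cite{Gau26} and the account given there. Boche, Schaefer and Poor \cite{BSP20} show that symmetrizability cannot be decided when transition probabilities are presented as computable reals. That obstruction disappears for rational data, which is our setting.

The closest work in method is Xiao's proof that quantum capacity is uncomputable \cite{Xia26}. It also starts from tests of fixed points of words in finite permutations, and it also shows that near-optimal inputs encode permutations. It does so through an entropy difference, and it concerns the value of the capacity. Our question is positivity, so we must construct an attack that defeats codes of every rate.

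\subsection{Ideas that we borrow}
Impersonation by a second codeword goes back to \cite{BBT60}. Drawing that codeword from a posterior distribution is a feature of the babble-and-push attack \cite{DJLS13}. Negatively correlated inputs were used to detect dictator functions by Kalai \cite{Kal02}. The warmup result uses the decoding strategy of \cite{CN88} in a simplified form, and the conditioning argument of \cite{RT12}.

\section{Overview of our results}
\begin{enumerate}
\item Positivity of the myopic capacity is undecidable, and the capacity threshold is uncomputable (Theorem~\ref{thm:main}). The same construction covers deterministic and randomized encoders.
\item The shape of the capacity region, which \cite{Zha21} characterizes for omniscient MACs, is undecidable for myopic MACs (Corollary~\ref{cor:mac}).
\item If the adversary sees a fixed function of each input symbol, the threshold for randomized encoders has a single-letter formula (Theorem~\ref{thm:warm}). This class contains the oblivious and omniscient models. The channels in Theorem~\ref{thm:main} can be taken arbitrarily close to it.
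\end{enumerate}

\section{Organization of this paper}
Sections~\ref{sec:not}--\ref{sec:def} contain notation, cited results and the model. Section~\ref{sec:warm} treats noiseless observations. Section~\ref{sec:score} builds the score function used in the reduction. Section~\ref{sec:main} states the main theorem and defines the channel. After an outline in Section~\ref{sec:tech}, we prove achievability in Section~\ref{sec:ach} and the converse in Section~\ref{sec:conv}. Section~\ref{sec:det} makes the channel law deterministic, and Section~\ref{sec:end} lists open problems.

\section{Notation}\label{sec:not}
Logarithms are binary and $[n]=\{1,\dots,n\}$. The $i$-th entry of a sequence $x$ is $x(i)$. A function of symbols is averaged over positions by
\[
\avg{f(x,x')}=\frac1n\sum_{i=1}^n f(x(i),x'(i)),
\]
and likewise for any number of arguments. An erasure is written $*$. A \emph{signed permutation matrix} has exactly one nonzero entry, equal to $\pm1$, in each row and each column.

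\section{Preliminaries}
\begin{definition}[Subgroup tests]
A \emph{subgroup test} consists of a finite nonempty set $S$, a finite subset $K$ of the free group on $S$, and a function $A\colon2^K\to[0,1]\cap\mathbb Q$. For an action $\sigma$ of the free group on a finite nonempty set $\Omega$, let
\[
\val(\sigma)=\frac1{|\Omega|}\sum_{\omega\in\Omega}A(\{w\in K:\sigma_w\omega=\omega\}).
\]
The \emph{sofic value} $\val$ of the test is the supremum over all such actions.
\end{definition}

In \cite{BCLV24} a test is a rational distribution on finitely many Boolean predicates. Averaging the predicates gives the form above.

\begin{theorem}[Bowen, Chapman, Lubotzky and Vidick \cite{BCLV24,BCV25}]\label{thm:AL}
No algorithm takes a subgroup test and a rational $\delta>0$ and outputs a rational number within $\delta$ of the sofic value.
\end{theorem}

\begin{theorem}[Friedgut, Kalai and Naor \cite{FKN02}; see \cite{OD14}]\label{thm:FKN}
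There is an absolute constant $C$ with the following property. Let $\xi$ be uniform on $\{\pm1\}^m$ and let $f\colon\{\pm1\}^m\to\{\pm1\}$. If $\bE(f(\xi)-l(\xi))^2\le\beta$ for some homogeneous linear function $l$, then $f$ differs from one of the functions $\pm\xi_\nu$ with probability at most $C\beta$.
\end{theorem}

\begin{theorem}[Marton \cite{Mar86}]\label{thm:Marton}
A random element of $\mathcal A^n$ with entropy at least $n(\log|\mathcal A|-\eps)$ can be coupled with a uniform element so that the two differ in at most $\sqrt\eps\,n$ positions in expectation.
\end{theorem}

\section{Basic definitions}\label{sec:def}
\begin{definition}[Myopic adversarial channels]
A channel consists of finite alphabets $\cX,\cZ,\cS,\cY$, an observation law $V(z|x)$, a channel law $W(y|x,s)$ and a cost $g\colon\cS\to\mathbb Q_{\ge0}$. All transition probabilities are rational.

The encoder maps a uniform message to $x\in\cX^n$, possibly using private randomness. The jammer knows the code and observes $z\sim V^{\otimes n}(\cdot|x)$. He then chooses, possibly at random, a sequence $s\in\cS^n$ with $\avg{g(s)}\le\Lambda$, where $\Lambda\ge\min g$ is his \emph{budget}. The decoder receives $y\sim W^{\otimes n}(\cdot|x,s)$. The error probability of a code is averaged over messages and maximized over jammers.
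\end{definition}

\begin{definition}[Capacity and threshold]
Let $C_{\rm det}(\Lambda)$ and $C_{\rm sto}(\Lambda)$ be the suprema of the rates, in bits, achievable with vanishing error by deterministic and by randomized encoders. Thus $C_{\rm det}\le C_{\rm sto}$. The \emph{threshold} is the supremum of the budgets in $[\min g,\max g]$ with $C_{\rm sto}(\Lambda)>0$, or $\min g$ if there is none.

The channel is \emph{blocked} at budget $\Lambda$ if there are constants $M_0$ and $p_0>0$ such that, for all large $n$, every code with at least $M_0$ messages has error probability at least $p_0$. Randomized encoders are allowed here, so a blocked channel has $C_{\rm sto}(\Lambda)=0$.
\end{definition}

\section{Warmup: noiseless observations}\label{sec:warm}
Suppose that $z=\varphi(x)$ for a function $\varphi$. For a kernel $U(s|z,x')$ and a distribution $P$ on $\cX$, put
\[
W_U(y|x,x')=\sum_sU(s|\varphi(x),x')W(y|x,s),\qquad
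\cost_P(U)=\sum_{x,x',s}P(x)P(x')U(s|\varphi(x),x')g(s).
\]
Say that $U$ \emph{symmetrizes} $P$ if $W_U(\cdot|x,x')=W_U(\cdot|x',x)$ for all $x,x'\in\supp P$. Let $\Lambda_0(P)$ be the least cost of such a $U$, or $\infty$ if there is none. Let $\Lambda_0=\sup_P\Lambda_0(P)$.

\begin{theorem}\label{thm:warm}
If $\Lambda<\Lambda_0$ then $C_{\rm sto}(\Lambda)>0$. If $\Lambda>\Lambda_0$ then the channel is blocked at $\Lambda$.
\end{theorem}

\begin{proof}
\emph{Achievability.} Choose $P$ and $\Lambda'$ with $\Lambda<\Lambda'<\Lambda_0(P)$, and use only inputs in $\supp P$. Let $J_U(x,x',y)=P(x)P(x')W_U(y|x,x')$. The arrays $J_U(x,x',y)-J_U(x',x,y)$ with $\cost_P(U)\le\Lambda'$ form a compact convex set that omits $0$. Its point $\psi$ of least Euclidean norm is antisymmetric in $x,x'$. Moreover, $\sum\psi J_U\ge4\beta$ for all these $U$, where $\beta=\|\psi\|^2/8>0$.

Let $P_Z$ be the law of $\varphi(x)$, and put
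\[
\psi_1(x,x',s)=\sum_yW(y|x,s)\psi(x,x',y),\qquad \psi_2(z,x',s)=\sum_xP(x|z)\psi_1(x,x',s).
\]
If the joint type of sequences $z,x'$ is close enough to $P_Z\times P$, then $\avg{\psi_2(z,x',s)}\ge3\beta$ for every admissible $s$. To see this, take $U$ to be the conditional type of $s$.

Fix a small $R>0$. For each of $2^{nR}$ messages $m$, draw $z_m$ i.i.d.\ from $P_Z$. For each of $2^{nR}$ keys $k$, draw $x_{m,k}$ from $\prod_iP(\cdot|z_m(i))$. With high probability, all pairs $(z_m,x_{m',k'})$ with $m\ne m'$ have joint type close to $P_Z\times P$.

Call $k$ \emph{bad} for $(m,s)$ if $\avg{\psi_1(x_{m,k},x',s)}<\avg{\psi_2(z_m,x',s)}-\beta$ for some codeword $x'$ of another message. Condition on $z_m$ and on the codewords of the other messages. By Hoeffding's inequality and a union bound, the keys are then independently bad with probability $2^{-\Omega(n)}$, provided $R$ is small. The probability that more than an $n^{-1/2}$ fraction is bad is therefore doubly exponentially small. Fix a code with the above typicality in which this happens for no $(m,s)$.

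The encoder chooses $k$ uniformly. The decoder outputs $m$ if some $x_{m,k}$ satisfies $\avg{\psi(x_{m,k},x',y)}>0$ for every codeword $x'$ of another message. By antisymmetry, at most one $m$ qualifies. The jammer sees only $z_m$, so with probability $1-o(1)$ the key is not bad. Then $\avg{\psi_1(x_{m,k},x',s)}\ge2\beta$ for every such $x'$. Hoeffding's inequality for the channel noise and a union bound show that the true message qualifies with probability $1-o(1)$.

\emph{Converse.} Fix a code with $M$ messages and a large constant $r$. Apply the chain rule to $r$ random positions. It gives a set $I$ of fewer than $r$ positions such that the mutual information of $x(i)$ and $x(i')$ given $x_I$ has average at most $(\log|\cX|)/r$ over $i,i'$. Hence some value of $x_I$ has probability at least $|\cX|^{-r}/2$ and makes this average at most $2(\log|\cX|)/r$. Let $\mu$ be the law of message and codeword given that value. Let $P_i$ be the law of $x(i)$ under $\mu$, and let $U_i$ symmetrize $P_i$ at cost at most $\Lambda_0$.

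The jammer draws $(m',x')\sim\mu$, and then $s(i)\sim U_i(\cdot|z(i),x'(i))$ independently. Suppose that the true pair $(m,x)$ also has law $\mu$. Then $\avg{g(s)}$ has mean at most $\Lambda_0$. By Pinsker's inequality, its variance is $O(r^{-1/2}+1/n)$. For large $r$ and $n$ it exceeds $\Lambda$ with probability at most $0.1$, and in that case he sends a cheapest sequence instead.

Without this replacement, the law of $y$ is symmetric in $(m,x)$ and $(m',x')$. Also $\Pr[m=m']\le2|\cX|^r/M$. So the error probability under $\mu$ is at least $0.4-|\cX|^r/M$. Multiplying by $|\cX|^{-r}/2$ proves the claim.
\end{proof}

The number $\Lambda_0$ is defined by a first-order formula over the reals, so it is computable. A constant $\varphi$ gives the oblivious model and an injective $\varphi$ gives the omniscient model.

\section{Records, scores and their properties}\label{sec:score}
Fix a subgroup test $(S,K,A)$ and rationals $q\in[0,1]$ and $\delta\in(0,1)$. Let $E$ be a finite set of reduced words that is closed under taking suffixes. We require it to contain the empty word $e$, the set $K$, and all generators and their inverses. Fix $L\ge2$ with $|K|2^{-L}\le\delta$.

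\begin{definition}[Records]
A \emph{record} is an array $a=(a_{w,\ell})\in\{\pm1\}^{E\times[L]}$. We call $\ell$ the \emph{layer}, write $a_w\in\{\pm1\}^L$ for the entries indexed by $w$, and call $a_e$ the \emph{base}. Put
\[
A(a)=A(\{w\in K:a_w=a_e\}).
\]
For an action $\sigma$ on $[n]$ and $\xi\in(\{\pm1\}^L)^n$, let $a^\sigma(\xi)$ be the sequence of records with $a_w(i)=\xi(\sigma_wi)$.
\end{definition}

Give the non-base indices $\alpha=(w,\ell)$, $w\ne e$, distinct weights $p_\alpha\in\{1,3,9,\dots\}$. Give the triples $j=(u,v,\ell)$ with $u,v,vu\in E$ and $2\le\ell\le L$ distinct weights $p_j\in\{1,3,9,\dots\}$. Set
\[
c_1=\sum_\alpha p_\alpha,\qquad c_2=4\sum_jp_j,\qquad\Gamma=4c_2(c_1+1).
\]
Define a symmetric bilinear form on $\mathbb R^{E\times[L]}$ by
\begin{align}
B(a,a')={}&\Gamma\sum_{\alpha=(w,\ell)}p_\alpha\,(a_{e,\ell}a'_{e,\ell}-a_\alpha a'_\alpha)\notag\\
&+\sum_{j=(u,v,\ell)}p_j\,(a_{u,1}a'_{vu,\ell}+a'_{u,1}a_{vu,\ell}-a_{e,1}a'_{v,\ell}-a'_{e,1}a_{v,\ell}).\label{eq:B}
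\end{align}

\begin{proposition}\label{prop:B}
Let $\sigma$ be an action on $[n]$.
\begin{enumerate}
\item $\avg{B(a^\sigma(\xi),a^\sigma(\xi'))}=0$ for all $\xi,\xi'$.
\item If $\xi$ is uniform, then $|\bE\avg{A(a^\sigma(\xi))}-\val(\sigma)|\le\delta$.
\item $B(f,f)\le-\|f\|^2$ for every real array $f$ whose base is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first claim, substitute $i\mapsto\sigma_wi$ in the first line of \eqref{eq:B} and $i\mapsto\sigma_ui$ in the second. Each bracket then sums to zero. For the second claim, $a_w(i)=a_e(i)$ holds always if $\sigma_wi=i$, and with probability $2^{-L}$ otherwise. For the third, the first line of \eqref{eq:B} is at most $-\Gamma\|f\|^2$ and the second is at most $c_2\|f\|^2$.
\end{proof}

For a parameter $\tau\in(0,1)$, define the scores
\[
F_1(a,a')=B(a,a')+\tfrac12B(a,a),\qquad F_2(a,a')=F_1(a,a')+\tau(A(a)-q).
\]

\begin{definition}[Pairings]
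Let $a$ be a random sequence of $n$ records whose base sequence is uniform on $(\{\pm1\}^L)^n$. A \emph{pairing} of $a$ is obtained as follows. Choose any coupling $(\xi,\xi')$ of two uniform sequences. Then draw $a$ given the base $\xi$, and $a'$ given the base $\xi'$, independently from the conditional law of the records given their base.
\end{definition}

\begin{lemma}[Rigidity]\label{lem:rigid}
From the test and $\delta$ one can compute a rational $\tau\in(0,1)$ with the following property. If $\val\le q-4\delta$, then for every $n$, every random sequence of $n$ records with uniform base has a pairing with $\bE\avg{F_2(a,a')}\le-\tau\delta$.
\end{lemma}

We prove this in Section~\ref{sec:rigid}. From now on $\tau$ has this value.

\section{Undecidability of the capacity threshold}\label{sec:main}
\begin{theorem}\label{thm:main}
No algorithm takes a myopic adversarial channel and decides which of the following holds, given that one of them does:
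\begin{enumerate}
\item $C_{\rm det}(1/2)\ge1$;
\item the channel is blocked at budget $1/2$.
\end{enumerate}
No algorithm takes a channel and a rational accuracy and approximates the threshold to that accuracy.

Both statements remain true if $W$ is deterministic, $g$ takes values in $\{0,1\}$, and each row of $V$ is within a prescribed positive total variation distance of a point mass.
\end{theorem}

\subsection{The channel}
Let $c_0\ge1$ be an integer bound on $|F_2|$, and put $\Delta=\tau\delta$. Choose any rational $\eps$ with $0<\eps\le(\Delta/(32c_0))^2$, and set
\begin{gather*}
\eps_0=\eps(1-2^{-L}),\qquad G=\frac{(c_0+1)2^{L+1}}{\eps^2},\qquad F_{\max}=c_0+G,\\
\lambda=\frac{\Delta}{2G|E|},\qquad D=\frac{2F_{\max}}\lambda,\qquad\gamma=\frac\Delta{32D},\qquad\eta=\frac\Delta{4D}.
\end{gather*}
For $h\in\{\pm1\}^L$ define
\[
F(a,a',h)=F_2(a,a')+G\,(\one{h\ne a_e}-\eps_0).
\]
Thus $|F|\le F_{\max}\le D/2$. One use of the channel is as follows.
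\begin{itemize}
\item The \emph{input} is $x=(\theta,a)$, a \emph{label} $\theta\in\Theta$ together with a record.
\item The \emph{observation} is $z=(\zeta,\chi)$. Here $\zeta=a_e$ with probability $1-\eps$, and $\zeta=*$ otherwise. Independently, $\chi=a$ with probability $\lambda$, and $\chi=*$ otherwise. The label is never observed.
\item The \emph{state} is $s=(x',h,b)$. It consists of a \emph{fake} input $x'=(\theta',a')$, a \emph{guess} $h\in\{\pm1\}^L$ and a sign $b\in\{\pm1\}$. Its cost is $\one{b=1}$.
\item The \emph{output} shows $x$ and $x'$ in two slots, in uniformly random order, together with a \emph{pointer} to one slot. Given the order, the pointer selects the slot of the true input with probability
\begin{equation}\label{eq:pointer}
\frac12+\frac14\Big(\frac{F(a,a',h)}D-b\Big).
\end{equation}
\end{itemize}
Let $N$ be a common denominator of the joint probabilities of order and pointer. It does not depend on $\Theta$. Take $\Theta$ to be any finite set with $|\Theta|^\eta\ge2^{L+1}N$.

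\begin{lemma}[Achievability]\label{lem:ach}
If $\val\ge q+4\delta$, then $C_{\rm det}(\Lambda)\ge L$ for all $\Lambda\le1/2+\gamma$.
\end{lemma}

\begin{lemma}[Converse]\label{lem:conv}
If $\val\le q-4\delta$, then the channel is blocked at every $\Lambda\ge1/2-\gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The channel and $\gamma$ are computable from the test, $q$ and $\delta$. Suppose that an algorithm solves the promise problem. Run it in parallel on the channels for all multiples $q$ of $\delta$ in $[0,1]$. The first answer implies $\val>q-4\delta$, and the second implies $\val<q+4\delta$. The algorithm must answer whenever $|\val-q|\ge4\delta$. Together with $0\le\val\le1$, its answers eventually confine $\val$ to an interval of length $20\delta$. This contradicts Theorem~\ref{thm:AL}. An approximation of the threshold to within $\gamma/2$ would separate the two cases in the same way.

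The observation equals $(a_e,*)$ with probability at least $1-\eps-\lambda\ge1-2\eps$, and $\eps$ may be as small as we like. Section~\ref{sec:det} makes $W$ deterministic.
\end{proof}

\subsection{Consequences}
Symmetrizability and the Plotkin conditions of \cite{WBBJ19,Zha21} are first-order statements over the ordered field of reals when the constraints are polyhedral. Such statements are decidable by Tarski's theorem. So no criterion of this kind, computable from the alphabet sizes, characterizes positivity for myopic channels. The same holds for criteria that also involve entropies, assuming Schanuel's conjecture, since the real exponential field is then decidable \cite{MW96}. A computable formula for the capacity itself is excluded unconditionally.

\begin{corollary}\label{cor:mac}
It is undecidable whether the capacity region of a two-user myopic adversarial MAC has nonempty interior or is a single line segment.
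\end{corollary}

\begin{proof}
Give a second transmitter a separate noiseless binary link, which the jammer neither sees nor affects. In the first case of Theorem~\ref{thm:main}, the region contains $[0,1]^2$. In the second it equals $\{0\}\times[0,1]$.
\end{proof}

\section{Overview of proof techniques}\label{sec:tech}
The jammer can always place a second codeword beside the true one, so the decoder has to rely on the pointer. The jammer can cancel the bias in \eqref{eq:pointer} by choosing $b$ with mean $F/D$. Although $F$ depends on the input, the rare complete observations $\chi$ give him an unbiased estimate of it. The cancellation is therefore exact, and at budget $1/2$ he can afford it roughly when $\avg F\le0$. The encoder wants $\avg F$ to be positive.

The score has three parts, in decreasing order of weight.
\begin{enumerate}
\item The guessing term penalizes the encoder unless the base is nearly uniform. If it is nearly uniform, the jammer can couple the true and fake bases almost as he pleases.
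\item The bilinear term then penalizes the encoder unless the records are close to $a^\sigma(\xi)$ for some action $\sigma$.
\item For such records the first two terms vanish on average, and the last term is about $\tau(\val(\sigma)-q)$.
\end{enumerate}

\section{Achievability}\label{sec:ach}
\begin{proof}[Proof of Lemma~\ref{lem:ach}]
Fix an action on a finite set $\Omega$ with value at least $q+3\delta$. Let $\sigma$ be the action on $[n]$ that consists of $\lfloor n/|\Omega|\rfloor$ copies of it and some fixed points.

\emph{Encoder.} At most $2^n|\Theta|^{(1-\eta)n}$ words of $\Theta^n$ agree with a given word in more than $\eta n$ positions. A greedy choice therefore gives $(2^LN)^n$ words that pairwise agree in at most $\eta n$ positions. The message is $\xi\in(\{\pm1\}^L)^n$. Assign it its own label word from this collection, and send that word together with the records $a=a^\sigma(\xi)$.

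\emph{Decoder.} A codeword is a \emph{candidate} if, at every position, its symbol appears in one of the two slots. The true codeword is a candidate. Among three candidates, two would agree at each position, which is impossible because $3\eta<1$. If there is one candidate, output it. If there are two, let $I$ be the set of positions where their labels differ, so $|I|\ge(1-\eta)n$. Output the candidate whose slot the pointer selects more often on $I$.

\emph{Analysis.} Let $Y(i)=1$ if the pointer at $i$ selects the true slot, and $Y(i)=-1$ otherwise. We claim that, uniformly over jammers, with probability $1-o(1)$,
\begin{align}
\avg{A(a)}&\ge q+2\delta-o(1),\label{eq:a1}\\
\avg{\one{h\ne a_e}}&\ge\eps_0-|E|\lambda-o(1),\label{eq:a2}\\
\avg Y&\ge\tfrac12\big(\avg{F(a,a',h)}/D-\avg b\big)-o(1).\label{eq:a3}
\end{align}
Inequality \eqref{eq:a1} follows from Proposition~\ref{prop:B} and independence between the copies of $\Omega$. Inequality \eqref{eq:a3} is Hoeffding's inequality, applied given $\xi$ and $s$.

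For \eqref{eq:a2}, call $i$ \emph{hidden} if $\zeta(i)=*$ and $\chi(\sigma_w^{-1}i)=*$ for every $w\in E$. This has probability at least $\eps(1-|E|\lambda)$. By independence between copies, the fraction of hidden positions concentrates. Given $z$, the symbols $\xi(i)$ at hidden positions are independent and uniform. The guesses at those positions are therefore wrong independently with probability $1-2^{-L}$, and \eqref{eq:a2} follows.

Assume \eqref{eq:a1}--\eqref{eq:a3}, and suppose that there is a second candidate, with records $\tilde a=a^\sigma(\xi')$. By Proposition~\ref{prop:B}, $\avg{F_1(a,\tilde a)}=0$. Hence
\[
\avg{F(a,\tilde a,h)}\ge2\Delta-G|E|\lambda-o(1)=\tfrac32\Delta-o(1).
\]
On $I$, the second candidate coincides with the fake. Replacing $\tilde a$ by $a'$ thus changes the average by at most $2\eta F_{\max}\le\eta D=\Delta/4$. The budget gives $\avg b\le2\gamma=\Delta/(16D)$. By \eqref{eq:a3},
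\[
\avg Y\ge\frac{19\Delta}{32D}-o(1)>\eta.
\]
So $\sum_{i\in I}Y(i)>0$, and the decoder is correct.
\end{proof}

\section{Converse}\label{sec:conv}
\subsection{Rigidity}\label{sec:rigid}
\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
The implied constants in this proof depend only on $E$, $L$ and the weights, and they are computable. Suppose that $\val\le q-4\delta$ and that every pairing has $\bE\avg{F_2}>-\tau\delta$. Since $|A-q|\le1$,
\begin{equation}\label{eq:hyp}
\bE\avg{F_1(a,a')}\ge-2\tau\qquad\text{for every pairing.}
\end{equation}
View the base $\xi$ as a vector of $Ln$ independent signs, indexed by \emph{variables} $\nu\in[n]\times[L]$.

\emph{Step 1: each entry copies one variable.}
Write the Fourier expansion
\[
\bE[a(i)\mid\xi]=\sum_T\hat f_i(T)\prod_{\nu\in T}\xi_\nu,\qquad r_i=a(i)-\bE[a(i)\mid\xi].
\]
The arrays $r_i$, and the arrays $\hat f_i(T)$ with $|T|\ne1$, have zero base. Couple each $\xi'_\nu$ with $\xi_\nu$ independently, with correlation $-1/2$. Then
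\[
\bE F_1(a(i),a'(i))=\sum_T\big((-\tfrac12)^{|T|}+\tfrac12\big)B(\hat f_i(T),\hat f_i(T))+\tfrac12\bE B(r_i,r_i).
\]
The coefficient is zero for $|T|=1$ and at least $3/8$ otherwise. By Proposition~\ref{prop:B},
\begin{equation}\label{eq:fourier}
\bE F_1(a(i),a'(i))\le-\tfrac38\sum_\alpha\beta_{\alpha,i},\qquad\beta_{\alpha,i}=\bE\big(a_\alpha(i)-l_{\alpha,i}(\xi)\big)^2,
\end{equation}
where $l_{\alpha,i}$ is the degree-one part of $\bE[a_\alpha(i)\mid\xi]$.

This has two consequences. First, this pairing has $\bE\avg{F_1}\le0$, so our assumption gives
\begin{equation}\label{eq:accept}
\bE\avg{A(a)}>q-\delta.
\end{equation}
Second, $\sum_{\alpha,i}\beta_{\alpha,i}=O(\tau)n$ by \eqref{eq:hyp}.

The sign of $l_{\alpha,i}$ is pointwise at least as close to $l_{\alpha,i}$ as $a_\alpha(i)$ is. It differs from $a_\alpha(i)$ with probability at most $\beta_{\alpha,i}$. Applying Theorem~\ref{thm:FKN} to this sign shows that $a_\alpha(i)$ equals a fixed $\pm\xi_\nu$, except with probability $O(\beta_{\alpha,i})$.

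Let $\Phi_\alpha$ be the $n\times Ln$ matrix whose $i$-th row has this one nonzero entry. For base indices, let $\Phi_{e,\ell}$ be the projection onto layer $\ell$. The records $\Phi\xi$ defined by these matrices differ from $a$ in $O(\tau)n$ positions in expectation.

\emph{Step 2: the induced form is almost zero.}
Let $H$ be the symmetric integer matrix with $n\avg{B(\Phi\xi,\Phi\xi')}=\xi^{\mathsf T}H\xi'$. For a signed permutation matrix $Q$, the choice $\xi'=Q\xi$ is a coupling of uniform sequences. So \eqref{eq:hyp} gives
\[
\tr(HQ)+\tfrac12\tr H\ge-O(\tau)n.
\]
Taking $Q$ to be plus and minus the identity shows that $|\tr H|=O(\tau)n$. The signs in $Q$ are arbitrary, so
\begin{equation}\label{eq:match}
\sum_\nu|H_{\nu,\pi(\nu)}|=O(\tau)n\qquad\text{for every permutation $\pi$ of the variables.}
\end{equation}

\emph{Step 3: each $\Phi_\alpha$ is close to a signed permutation of its own layer.}
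For a non-base index $\alpha$, let $m_\alpha(\nu)$ count the rows of $\Phi_\alpha$ that use $\nu$. Let $m(\nu)=\sum_\alpha m_\alpha(\nu)$. Let $I_\alpha(\nu)$ be $1$ if $\alpha$ and $\nu$ lie in the same layer, and $0$ otherwise. By \eqref{eq:B},
\[
H_{\nu\nu}=\Gamma\sum_\alpha p_\alpha\big(I_\alpha(\nu)-m_\alpha(\nu)\big)+\rho(\nu),\qquad|\rho(\nu)|\le c_2(m(\nu)+1).
\]
If $m(\nu)\ge2c_1$, then $H_{\nu\nu}\le-\Gamma m(\nu)/2+2c_2m(\nu)\le-m(\nu)$. If $m(\nu)<2c_1$, then $|\rho(\nu)|<\Gamma$. So $H_{\nu\nu}=0$ implies $m(\nu)<2c_1$ and
\begin{equation}\label{eq:digits}
\sum_\alpha p_\alpha m_\alpha(\nu)=\sum_\alpha p_\alpha I_\alpha(\nu).
\end{equation}
Call $\nu$ \emph{exceptional} if $H_{\nu\nu}\ne0$. By \eqref{eq:match} with $\pi$ the identity, there are $O(\tau)n$ exceptional variables, and the sum of $m(\nu)$ over them is $O(\tau)n$.

Treat the indices $\alpha$ in decreasing order of weight. Suppose that $m_{\alpha'}=I_{\alpha'}$ on the non-exceptional variables for every heavier $\alpha'$. The lighter weights sum to less than $p_\alpha/2$. So \eqref{eq:digits} gives $m_\alpha\le I_\alpha$ on the non-exceptional variables. Both functions sum to $n$ over all variables, so the inequality is strict for only $O(\tau)n$ of them. Declare these exceptional too. Each has $m(\nu)<2c_1$, so both bounds on the exceptional set persist.

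After changing $O(\tau)n$ rows, each $\Phi_{w,\ell}$ therefore acts on layer $\ell$ alone, by an $n\times n$ signed permutation matrix $\Pi_{w,\ell}$. Each $\Pi_{e,\ell}$ is the identity. The conclusions of Steps 1 and 2 hold for the modified matrices, with larger constants.

\emph{Step 4: the permutations compose correctly.}
For $\ell\ge2$, the block of $H$ between layers $1$ and $\ell$ is now
\[
\sum_{j=(u,v,\ell)}p_jZ_j,\qquad Z_j=\Pi_{u,1}^{\mathsf T}\Pi_{vu,\ell}-\Pi_{v,\ell}.
\]
The entries of each $Z_j$ are integers of absolute value at most $2$, and the $p_j$ are distinct powers of $3$. So an entry of the sum vanishes only if it vanishes in every $Z_j$. Apply \eqref{eq:match} to a permutation that passes through the $n$ nonzero entries of $\Pi_{v,\ell}$. It follows that
\[
\Pi_{vu,\ell}\approx\Pi_{u,1}\Pi_{v,\ell},
\]
where $\approx$ means equality outside $O(\tau)n$ rows. Taking $v=e$ gives $\Pi_{u,\ell}\approx\Pi_{u,1}$. Hence $\Pi_{vu,1}\approx\Pi_{u,1}\Pi_{v,1}$ whenever $u,v,vu\in E$.

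Let $\Omega=[n]\times\{\pm1\}$, and extend $\xi$ to $\Omega$ by $\xi(i,\pm1)=\pm\xi(i)$. Each $\Pi_{w,1}$ defines a permutation $\pi_w$ of $\Omega$ that commutes with the change of sign and satisfies $(\Pi_{w,1}\xi)(i)=\xi(\pi_w(i,1))$. The last relation says that $\pi_{vu}$ and $\pi_v\pi_u$ agree outside $O(\tau)n$ points.

Let $\sigma$ be the action of the free group on $\Omega$ in which each generator $w\in S$ acts by $\pi_w$. The relation with $v=u^{-1}$ handles inverse generators. Induction on length then shows that $\sigma_w$ and $\pi_w$ agree outside $O(\tau)n$ points for every $w\in E$. So, outside $O(\tau)n$ positions in expectation,
\[
a_w(i)=\xi(\sigma_w(i,1))\qquad\text{for all }w\in E.
\]
The right side equals $\xi(i)$ always if $\sigma_w$ fixes $(i,1)$, and with probability at most $2^{-L}$ otherwise. The points $(i,1)$ and $(i,-1)$ have the same stabilizer. Therefore
\[
\bE\avg{A(a)}\le\val(\sigma)+\delta+O(\tau)\le q-3\delta+O(\tau).
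\]
For a sufficiently small computable $\tau$, this contradicts \eqref{eq:accept}.
\end{proof}

\subsection{Cancelling the pointer}
Fix an integer $M_0$ with $2c_0/(M_0-1)\le\Delta/4$. Consider any code, possibly with a randomized encoder, that has at least $M_0$ messages. Split the messages into $M_0$ groups, each of probability at least $1/(2M_0)$. Let $\mu_k$ be the joint law of the codeword $x$ and the partial observation $\zeta$, given that the message lies in group $k$.

\begin{definition}[Links]
A \emph{link} between groups $k\ne k'$ is a joint law of sequences $\omega=(x,\zeta,h,x',\zeta',h')$ such that:
\begin{enumerate}
\item $(x,\zeta)\sim\mu_k$ and $(x',\zeta')\sim\mu_{k'}$;
\item given $\zeta$, the sequence $x$ is independent of the other components;
\item given $\zeta'$, the sequence $x'$ is independent of the other components.
\end{enumerate}
With $a,a'$ the records of $x,x'$, put $f=\avg{F(a,a',h)}$ and $f'=\avg{F(a',a,h')}$. The link is \emph{cheap} if $\bE(f+f')\le-\Delta$.
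\end{definition}

\begin{lemma}\label{lem:attack}
There is $p_0>0$, depending only on the channel, such that for all large $n$, every code with a cheap link has error probability at least $p_0$ at budget $1/2-\gamma$.
\end{lemma}

\begin{proof}
Since $f+f'\ge-2F_{\max}$, the event $f+f'\le-\Delta/2$ has probability at least $\Delta/(4F_{\max})$. On this event, the number $t^*=(f'-f)/2$ lies in $[-F_{\max},F_{\max}]$ and satisfies $f+t^*=f'-t^*\le-\Delta/4$. Round $t^*$ to a grid of mesh $\Delta/8$ in that interval. We obtain a fixed $t\in[-F_{\max},F_{\max}]$ for which the event
\[
\mathcal E=\{f+t\le-\Delta/8\ \text{ and }\ f'-t\le-\Delta/8\}
\]
has probability at least $p_1>0$. Here $p_1$ depends only on the channel.

The first attack is aimed at group $k$. The jammer draws $(h,x')$ from the link, conditionally on his observation $\zeta$. If the message lies in group $k$, the result has the joint law of the link. Write $F_i=F(a(i),a'(i),h(i))$. He chooses the signs $b(i)$ independently, as follows.
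\begin{itemize}
\item If $\chi(i)\ne*$, he knows $F_i$, and he gives $b(i)$ mean $(F_i+t)/(\lambda D)$. This is possible because $|F_i+t|\le2F_{\max}=\lambda D$.
\item If $\chi(i)=*$, he gives $b(i)$ mean $0$.
\end{itemize}
The erasures in $\chi$ are independent of $\omega$. So given $\omega$, the signs $b(i)$ are independent with means $(F_i+t)/D$. By \eqref{eq:pointer}, the outputs are independent given $\omega$, and each pointer selects the slot of $x$ with probability $1/2-t/(4D)$.

The second attack is aimed at group $k'$. It exchanges the primed and unprimed sequences and uses $-t$. Now each pointer selects the slot of $x'$ with probability $1/2+t/(4D)$. Hence, given $\omega$, the output has exactly the same law under the two attacks.

In either attack, if the state sequence exceeds the budget, the jammer replaces every $b(i)$ by $-1$. For $\omega\in\mathcal E$, the conditional mean of the cost is at most $1/2-\Delta/(16D)=1/2-2\gamma$. By Hoeffding's inequality, the replacement then has conditional probability $o(1)$, uniformly in $\omega$ and in the code.

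The decoder cannot output a message that lies in both groups. So the error probability of group $k$ under the first attack and that of group $k'$ under the second sum to at least $p_1-o(1)$. One of the two attacks therefore causes average error at least $(p_1-o(1))/(4M_0)$.
\end{proof}

\subsection{Finding a cheap link}
\begin{proof}[Proof of Lemma~\ref{lem:conv}]
By Lemma~\ref{lem:attack}, it suffices to find a cheap link. For group $k$, let $\xi$ be the base sequence of the codeword. Let $h$ be the function of $\zeta$ that minimizes $e_k=\bE\avg{\one{h\ne\xi}}$. Guessing at random on erased positions shows that $e_k\le\eps_0$. Call the group \emph{predictable} if $e_k\le\eps_0-(c_0+1)/G$.

\emph{Case 1: two groups are predictable.} Draw $(x,\zeta,h)$ and $(x',\zeta',h')$ independently from these two groups. Then $\bE f$ and $\bE f'$ are each at most $c_0-(c_0+1)=-1$. So this link is cheap.

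\emph{Case 2: at least $M_0-1$ groups are not predictable.} Consider one of them. Let $\zeta_{-i}$ denote $\zeta$ without position $i$, and let $u_i$ be the probability that the best guess of $\xi(i)$ from $\zeta_{-i}$ is correct. Then $e_k=\frac\eps n\sum_i(1-u_i)$. By the choice of $G$,
\[
\frac1n\sum_iu_i\le2^{-L}(1+\eps/2).
\]
Write $\mathsf H$ for entropy. Entropy is at least min-entropy, so Jensen's inequality gives
\[
\sum_i\mathsf H(\xi(i)\mid\zeta_{-i})\ge-n\log\big(2^{-L}(1+\eps/2)\big)\ge n(L-\eps).
\]
Fill the erasures of $\zeta$ with independent uniform symbols, and call the result $\hat\xi$. Conditioning on the erasure pattern and using the chain rule, we get
\[
\mathsf H(\hat\xi)\ge\eps Ln+(1-\eps)\sum_i\mathsf H(\xi(i)\mid\zeta(1),\dots,\zeta(i-1))\ge n(L-\eps).
\]
By Theorem~\ref{thm:Marton}, we can generate from $\hat\xi$ an exactly uniform sequence $\tilde\xi$ that differs from $\xi$ in at most $(\eps+\sqrt\eps)n\le2\sqrt\eps\,n$ positions in expectation. It is independent of $x$ given $\zeta$. Let $\tilde a$ be the record sequence of $x$ with its base replaced by $\tilde\xi$.

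Now choose the group $k$ uniformly among those that are not predictable. The resulting $\tilde a$ has uniform base, and the base is independent of $k$. Lemma~\ref{lem:rigid} gives a coupling $(\tilde\xi,\tilde\xi')$ whose pairing satisfies $\bE\avg{F_2(\tilde a,\tilde a')}\le-\Delta$. The same bound holds with $\tilde a$ and $\tilde a'$ exchanged, because $B$ is symmetric and the two sequences have the same law.

We can generate this pairing as follows. Choose groups $k,k'$ independently, and draw $(\tilde\xi,\tilde\xi')$ from the coupling. Then draw $(x,\zeta,h)$ from group $k$ given $\tilde\xi$, and independently draw $(x',\zeta',h')$ from group $k'$ given $\tilde\xi'$. For fixed $k\ne k'$ this is a link, since $x$ depends on everything else only through $\zeta$, and likewise for $x'$.

Restoring the true bases changes each of the two expectations by at most $2c_0\cdot4\sqrt\eps\le\Delta/4$. Conditioning on $k\ne k'$ changes each by at most $2c_0/(M_0-1)\le\Delta/4$. The guessing terms have nonpositive mean, because $e_k\le\eps_0$ for every group. So $\bE(f+f')\le-\Delta$ on average over $k\ne k'$, and one of these links is cheap.
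\end{proof}

\section{Deterministic channel laws}\label{sec:det}
Append a symbol $r\in\mathbb Z_N$ to the input and a symbol $r'\in\mathbb Z_N$ to the state. Neither appears in the observation or in the slots. Let the order and the pointer be functions of $r+r'$ and $(a,a',h,b)$. Choose these functions so that a uniform $r+r'$ produces the law of Section~\ref{sec:main}. The new channel law is deterministic.

A jammer who chooses $r'$ i.i.d.\ uniformly reproduces the original channel, whatever the encoder does. So Lemma~\ref{lem:conv} still holds.

For Lemma~\ref{lem:ach}, let the message be $(\xi,r)$ with $r\in\mathbb Z_N^n$, and give each message its own label word. We constructed $(2^LN)^n$ of them. Candidates are defined through labels and records, as before. The observation is independent of $r$. Hence, given $\xi$ and $s$, the sums $r(i)+r'(i)$ are i.i.d.\ uniform, and \eqref{eq:a1}--\eqref{eq:a3} hold. The rest of the analysis is a deterministic consequence of these three inequalities. This completes the proof of Theorem~\ref{thm:main}.

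\section{Concluding remarks and open problems}\label{sec:end}
\begin{enumerate}
\item Our alphabets grow with the instance. The theorem says nothing about the threshold of a particular small channel, such as the binary bit-flip channel observed through a binary symmetric channel.
\item Our jammer sees different parts of a symbol with different probabilities. We do not know whether the problem stays undecidable when he sees each symbol entirely or not at all.
\item The reduction uses one cost constraint in an essential way. Is positivity decidable for an unconstrained myopic jammer?
\item The sofic value can be approximated from below by enumerating actions. The reduction therefore shows that no algorithm enumerates the channels of zero capacity. In particular, every sound, effectively axiomatized theory fails to prove that some channel of zero capacity has zero capacity. We have not excluded that the channels of \emph{positive} capacity are enumerable, for instance through a multi-letter condition with no bound on the number of letters.
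\item Theorem~\ref{thm:warm} suggests that the characterization in \cite{Zha21} may extend to MACs whose jammer sees a fixed function of the inputs. By Corollary~\ref{cor:mac}, it cannot extend to arbitrary noisy observations.
\end{enumerate}

\end{document}
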